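\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}

\begin{document}

\title[Small partial quotients in the modular Zaremba problem]{On small partial quotients in the modular form of Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive integer $m$ has a multiple $q=O(m^{2.81})$ which is the denominator of a reduced fraction with all partial quotients equal to $1$ or $2$.
For partial quotients at most $3$, $4$ and $5$ we obtain the exponents $1.7$, $1.36$ and $1.237$.
The first exponent drops to $1.883$ for almost all $m$, and also for all $m$ if a single partial quotient is allowed to be as large as $5$.
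\end{abstract}

\maketitle

\section{Introduction}

Every reduced fraction $a/q$ with $0<a<q$ has exactly one expansion
\begin{equation}\label{f:cf}
\frac{a}{q}=[0;b_1,\dots,b_s]=
\cfrac{1}{b_1+\cfrac{1}{b_2+\cdots+\cfrac{1}{b_s}}}\,,\qquad b_s\ge 2\,,
\end{equation}
with positive integers $b_j$, its partial quotients.
Zaremba \cite{Zaremba} conjectured that for every $q\ge 2$ some numerator $a$ gives $\max_j b_j\le 5$.
According to Hensley \cite{Hensley94}, \cite{Hensley96}, the bound $2$ should suffice when $q$ is a large prime.

In the modular form of the problem one prescribes only a divisor of the denominator.
For integers $M\ge 2$ and $m\ge 1$ let $q_M(m)$ be the least multiple $q$ of $m$ for which there is a reduced fraction \eqref{f:cf} with all $b_j\le M$.
This number is finite by \cite{Hensley94}, and effective counting results in congruence classes were obtained by Magee, Oh and Winter \cite{MOW}.
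Moshchevitin and Shkredov \cite{MS} proved that for primes $p$
\begin{equation}\label{f:MS}
q_M(p)=O(p^{30})\qquad\mbox{and}\qquad q_2(p)=O(p^{C})\,,
\end{equation}
where $M$ and $C$ are sufficiently large absolute constants.

The first of these bounds has since been improved.
Shkredov \cite{S_Chevalley} obtained $q_M(p)=O(p^{1+\eps})$ with $M$ depending on $\eps$.
He also extended the second bound to all alphabets whose Cantor set has dimension greater than $1/2$.
Recent preprints of Shkredov \cite{S_Korobov} (in particular, for primes) and of Zhang \cite{Zhang} (for all denominators) announce Zaremba's conjecture itself, with a large absolute constant in place of $5$.
These announcements do not cover the values $2\le M\le 5$ which appear in the conjectures.
For $M=5$ Huang \cite{Huang}, refining the work of Bourgain and Kontorovich \cite{BK}, showed that $q_5(m)=m$ for a set of $m$ of density one.

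We study small $M$ and arbitrary $m$.
Our first result strengthens both bounds in \eqref{f:MS} at once and does not require the modulus to be prime.

\begin{theorem}\label{t:two}
For every positive integer $m$ there are coprime integers $0<a<q$ such that $q\equiv 0\pmod m$, $q=O(m^{2.81})$, and every partial quotient of $a/q$ is $1$ or $2$.
\end{theorem}

The exponent decreases quickly as $M$ grows.
Let $w_M$ be the Hausdorff dimension of the set of irrationals in $[0,1]$ whose partial quotients do not exceed $M$.

\begin{theorem}\label{t:small}
For every positive integer $m$ one has
\[
q_3(m)=O(m^{1.7})\,,\qquad q_4(m)=O(m^{1.36})\,,\qquad q_5(m)=O(m^{1.237})\,.
\]
Further, if $M\ge 5$, $L=\lceil M/2\rceil-1$ and $\eps>0$, then
\begin{equation}\label{f:general}
q_M(m)=O_{M,\eps}\big(m^{1+(1-w_M)/w_L+\eps}\big)\,.
\end{equation}
\end{theorem}

By Hensley's asymptotic formula for $w_M$ (see \cite{Hensley92}),
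\[
1+\frac{1-w_M}{w_L}=\frac{1}{w_M}+O\Big(\frac{1}{M^2}\Big)=1+\frac{6}{\pi^2M}+O\Big(\frac{\log M}{M^2}\Big)\,.
\]
The number $1/w_M$ is the natural target for our method, since it is at $q\approx m^{1/w_M}$ that the number of possible halves of the expansion \eqref{f:cf} reaches $m$.
We attain this exponent for every $M$ in two slightly weaker senses.

\begin{theorem}\label{t:dim}
Let $M\ge 2$ and $0<\eps\le 1$. There is $C=C(M,\eps)$ with the following properties.

{\rm (i)} Every positive integer $m$ has a multiple $q\le Cm^{1/w_M+\eps}$ which is the denominator of a reduced fraction with all partial quotients at most $M$, except possibly for one, which is at most $2M+1$.

{\rm (ii)} The inequality $q_M(m)\le Cm^{1/w_M+\eps}$ holds for all $m\le X$ with at most $CX^{1-\eps/12}$ exceptions.
\end{theorem}

Here $1/w_2<1.883$ and $1/w_5<6/5$.

The proofs use neither growth theorems in $\SL_2$ nor representation theory.
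We follow the residues of continued fractions on the projective line modulo $m$.
Fractions with denominators up to $\sqrt m$ have distinct residues, which gives about $m^{w_M}$ points.
We then show that, until a suitable multiple of $m$ appears, this set has to keep growing at an explicit rate.
For $M=2$ this follows from a single identity.
For $M=3,4,5$ we allow residues to coincide and show that one coincidence restricts those which can follow it.

Several ingredients have precedents.
Cutting a continued fraction at denominators of square root size is used by Moshchevitin \cite{Mosh}.
The injectivity of reduction on small integer matrices underlies Margulis' girth estimate \cite{Margulis} and is also the starting point of \cite{MS}.
Deducing growth from the absence of short closed paths is the idea of the Moore bound in graph theory.
Identity \eqref{f:fold} below is classical and is behind the folding construction used by Niederreiter \cite{Nied}.
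The only external results we need are Hensley's count \eqref{f:count} and the numerical bounds \eqref{f:w}.

\section{Definitions}

Fix $M\ge 2$ and put $[M]=\{1,\dots,M\}$.
Unless stated otherwise, a {\it word} is a finite sequence $u=(b_1,\dots,b_s)$ of elements of $[M]$.
We write $|u|=s$ for its length, $\bar u$ for the reversed word, and $u^-$ for the word with the last letter deleted.
Let $K(u)$ be the continuant of $u$, that is, the denominator of $[0;b_1,\dots,b_s]$, with $K(\emptyset)=1$.
Let $\|u\|$ be the Euclidean operator norm of the matrix
\[
\begin{pmatrix}0&1\\1&b_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&b_s\end{pmatrix}.
\]
The largest entry of this matrix is $K(u)$, and each factor is symmetric. Hence
\begin{equation}\label{f:norm}
K(u)\le\|u\|\le 2K(u)\,,\qquad \|uv\|\le\|u\|\,\|v\|\,,
\end{equation}
and the one--letter word $(b)$ has norm $\la_b:=(b+\sqrt{b^2+4})/2<b+1$.

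Let $W(Y)$ be the set of words $u$ with first letter $2$ and $\|u\|\le Y$.
Hensley \cite{Hensley89}, \cite{Hensley90} proved that the number of fractions \eqref{f:cf} with $q\le Y$ and all $b_j\le M$ has order $Y^{2w_M}$.
Reversing words for the upper bound, and prefixing the letter $2$ for the lower bound, we get
\begin{equation}\label{f:count}
|W(Y)|\asymp_M Y^{2w_M}\,,\qquad Y\ge 3\,.
\end{equation}
The dimensions $w_M$ are known to high precision, see \cite{Hensley96}, \cite{Jenkinson} and, for validated computations, \cite{FN}, \cite{PV}. We use that
\begin{equation}\label{f:w}
w_2>0.53128\,,\quad w_3>0.7056\,,\quad w_4>0.7889\,,\quad w_5>0.8368\,.
\end{equation}

Let $\Omega$ be the projective line over $\Z/m\Z$.
Its points are pairs of residues $(\xi:\eta)$ with $\gcd(\xi,\eta,m)=1$, taken up to multiplication by units.
Two such pairs give the same point if and only if their determinant vanishes modulo $m$, and
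\begin{equation}\label{f:Omega}
|\Omega|=m\prod_{p\mid m}(1+1/p)\ll_\eps m^{1+\eps}\,.
\end{equation}
The group $\GL_2(\Z)/\{\pm1\}$ acts on $\Omega$.
We write this action in fractional linear notation, so that $0=(0:1)$ and the maps $x\mapsto x+1$, $x\mapsto -x$, $x\mapsto 1/x$ are permutations of $\Omega$.
An identity between compositions of these maps holds on $\Omega$ whenever it holds for rational functions.

For $x\in\Omega$ and a letter $b$ put $x\cdot b=1/(x+b)$.
For a word $u$ define $x\cdot u$ by applying its letters from left to right.
If $u$ is nonempty, then
\begin{equation}\label{f:orbit}
0\cdot u=(K(u^-):K(u))\,,\qquad \frac{K(u^-)}{K(u)}=[0;b_s,\dots,b_1]\,.
\end{equation}
For $Y\ge 3$, $B\subseteq\Omega$ and $k\ge 0$ put
\[
A(Y)=\{0\cdot u~:~u\in W(Y)\}\,,\qquad B^{[k]}=\{x\cdot u~:~x\in B,\ |u|\le k\}\,.
\]
We call a set $D\subseteq\Omega$ {\it free} if
\[
-x-c\notin D\qquad\mbox{for all } x\in D,\ c\in[M]\,.
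\]
Subsets of free sets are free.
The constants implied by $\ll$, $\gg$ and $O(\cdot)$ may depend on $M$ and on the fixed exponents under discussion, but never on $m$.

\section{On continuants modulo $m$}

We begin with the initial supply of residues. For nonempty words $u,v$ put
\[
\Delta(u,v)=K(u^-)K(v)-K(u)K(v^-)\,.
\]

\begin{lemma}\label{l:sep}
Let $u,v\in W(Y)$ be distinct. Then $0<|\Delta(u,v)|<Y^2$, and $0\cdot u=0\cdot v$ if and only if $m$ divides $\Delta(u,v)$.
In particular, $|A(\sqrt m)|\gg m^{w_M}$ for $m\ge 9$.
\end{lemma}
\begin{proof}
Both words begin with $2$, so the expansions in \eqref{f:orbit} are of the form \eqref{f:cf}.
Thus $K(u^-)/K(u)$ and $K(v^-)/K(v)$ are distinct numbers in $(0,1)$, whence $0<|\Delta(u,v)|<K(u)K(v)\le Y^2$.
The second assertion follows from \eqref{f:orbit}.
Consequently $u\mapsto 0\cdot u$ is injective on $W(\sqrt m)$, and it remains to apply \eqref{f:count}.
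\end{proof}

The next lemma explains the definition of a free set.

\begin{lemma}\label{l:glue}
If $A(Y)$ is not free, then $q_M(m)\le (M+2)Y^2$.
\end{lemma}
\begin{proof}
There are $u,v\in W(Y)$ and $c\in[M]$ with $0\cdot v=-(0\cdot u)-c$.
By \eqref{f:orbit} this says that $m$ divides
\begin{equation}\label{f:glue}
cK(u)K(v)+K(u^-)K(v)+K(u)K(v^-)=K(u,c,\bar v)\,.
\end{equation}
This number is at most $(M+2)Y^2$.
The word $(u,c,\bar v)$ ends in $2$, so it is the expansion \eqref{f:cf} of a reduced fraction with denominator \eqref{f:glue}.
\end{proof}

We now formulate the growth property that we need.
Call a number $t\in(0,1]$ {\it admissible} for $M$ if there is $\delta>0$ such that for infinitely many $n$ there exists $k$ with the following property.
For every $m$ and every $B\subseteq\Omega$ such that $B^{[k]}$ is free, there are weights $\omega(x,u)\ge 0$, where $x\in B$ and $u\in[M]^n$, satisfying
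\begin{equation}\label{f:adm1}
\sum_{x,u~:~x\cdot u=z}\omega(x,u)\le M^2\qquad\mbox{for all } z\in\Omega
\end{equation}
and
\begin{equation}\label{f:adm2}
\sum_{x,u}\omega(x,u)\,\|u\|^{-2t}\ge\frac14(1+\delta)^n|B|\,.
\end{equation}

\begin{proposition}\label{p:iterate}
Let $t$ be admissible for $M$. Then for all $m\ge1$ and $Y\ge 3$ one has
\[
q_M(m)\ll Y^2\left(\frac{|\Omega|}{|A(Y)|}\right)^{1/t}.
\]
\end{proposition}
\begin{proof}
Fix $n$ and $k$ as in the definition, with $(1+\delta)^n\ge 16nM^3$. Put
\[
Y_*=Y\big(|\Omega|/|A(Y)|\big)^{1/(2t)}\,.
\]
By Lemma \ref{l:glue} it suffices to show that $A((M+1)^kY_*)$ is not free. Suppose that it is.

Take any $Y'\in[Y,Y_*]$ and let $B=A(Y')$.
By \eqref{f:norm} the set $B^{[k]}$ lies in $A((M+1)^kY_*)$, so the weights $\omega$ exist.
Every word of length $n$ satisfies $Z/2<\|u\|\le Z$ for one of the numbers $Z=2,4,\dots,2^{nM}$, and then $\|u\|^{-2t}\le 4Z^{-2t}$.
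Hence \eqref{f:adm2} gives a number $Z\ge 2$ with
\[
\sum_{x,u~:~\|u\|\le Z}\omega(x,u)\ge\frac{(1+\delta)^n}{16nM}\,Z^{2t}|B|\ge M^2Z^{2t}|B|\,.
\]
All the points $x\cdot u$ occurring here lie in $A(Y'Z)$. By \eqref{f:adm1} we conclude that
\[
|A(Y'Z)|\ge Z^{2t}|A(Y')|\,.
\]
Start from $Y'=Y$ and repeat this step until we reach a number $Y''>Y_*$.
Then $|A(Y'')|\ge (Y''/Y)^{2t}|A(Y)|>|\Omega|$, which is impossible.
\end{proof}

\section{On growth of free sets}

In this section we find admissible exponents. The simplest situation is that of disjoint translates.

\begin{theorem}\label{t:adm2}
The number $t=0.259$ is admissible for every $M\ge 2$.
\end{theorem}
\begin{proof}
Let $n=3N$, and let $U$ consist of the $2^N$ concatenations of $N$ blocks, each equal to $(1,2)$ or $(2,1)$.
Put $\omega(x,u)=1$ for $u\in U$ and $\omega(x,u)=0$ otherwise. Take $k=n$.

We have
\begin{equation}\label{f:blocks}
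x\cdot(1,2)=\frac{x+1}{2x+3}\,,\qquad y\cdot(2,1)=\frac{y+2}{y+3}\,,
\end{equation}
and therefore
\begin{equation}\label{f:key}
x\cdot(1,2)=y\cdot(2,1)\quad\Longleftrightarrow\quad y=-(x\cdot 2)-1\,.
\end{equation}
Suppose that $B\cdot u$ meets $B\cdot v$ for distinct $u,v\in U$.
After cancelling the common final blocks, we find $x,y\in B^{[n-3]}$ satisfying \eqref{f:key}.
Both $x\cdot 2$ and $y$ belong to $B^{[n]}$, so this set is not free.
This proves \eqref{f:adm1}.

To prove \eqref{f:adm2}, choose $u\in U$ uniformly at random and let $u_i$ consist of its first $i$ blocks.
Put $r_0=0$ and $r_i=K(u_i^-)/K(u_i)$.
The next block multiplies the continuant by $3+2r_i$ or by $3+r_i$, and $r_{i+1}$ is the image of $r_i$ under the corresponding map in \eqref{f:blocks}.
Both maps are increasing and concave on $[0,1]$, and their values at $0.55$ are less than $0.379$ and $0.719$, respectively.
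Jensen's inequality and induction give $\E r_i\le 0.55$ for all $i$.

The function $g(r)=\frac12\log((3+2r)(3+r))$ is also increasing and concave. Hence
\[
\E g(r_i)\le\frac{g(0.379)+g(0.719)}{2}=\frac14\log(3.758\cdot3.379\cdot4.438\cdot3.719)<\frac{\log 210}{4}\,.
\]
It follows that $\E\log K(u)=\sum_{i<N}\E g(r_i)\le\frac N4\log 210$.
By \eqref{f:norm} and Jensen's inequality again,
\[
\sum_{u\in U}\|u\|^{-2t}\ge\frac14\sum_{u\in U}K(u)^{-2t}\ge\frac14\big(2\cdot 210^{-t/2}\big)^N\,.
\]
Since $2\log 2/\log 210=0.2592\ldots>t$, we obtain \eqref{f:adm2}.
\end{proof}

For larger $M$ we let the translates overlap, and share each point among the words that reach it.
The rule for sharing depends on a free set $D\subseteq\Omega$.
For $z\in\Omega$ and $x\in D$ put
\[
\rho(z)=\min\{i\ge 0~:~z-i\in D\}\,,\qquad c(x)=\min\{c\ge 1~:~-x-c\in D\}\,,
\]
where $i,c$ are integers and $\min\emptyset=\infty$. Since $D$ is free, $c(x)\ge M+1$. Define
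\[
\theta(z)=\begin{cases}
1&\mbox{if }\rho(z)<\rho(-1-z)\,,\\
1/2&\mbox{if }\rho(z)=\rho(-1-z)\,,\\
0&\mbox{if }\rho(z)>\rho(-1-z)\,.
\end{cases}
\]
Thus
\begin{equation}\label{f:theta}
\theta(z)+\theta(-1-z)=1\qquad\mbox{for all }z\in\Omega\,.
\end{equation}

\begin{lemma}\label{l:local}
Let $D$ be free, $x\in D$, $c=c(x)$ and $0\le b\le M$.

{\rm (a)} Suppose that $\rho(x+b)\le b-d$, which always holds with $d=0$.
Then $\theta(x+b)=1$ if $2b<c+d-1$, and $\theta(x+b)\ge 1/2$ if $2b=c+d-1$.
In particular, $\theta=1$ on $D$.

{\rm (b)} If $c-M-1\le b\le c-2$, then $1+1/(x+b)\in D^{[2]}$.
\end{lemma}
\begin{proof}
Since $1\le b+1\le c$, we have $\rho(-1-x-b)=c-b-1$. This gives (a).

In (b) the number $j=c-b-1$ lies in $[M]$, and $y=-x-c$ lies in $D$.
As $y+j=-1-(x+b)$, we get
\[
y\cdot(j,1)=\frac{y+j}{y+j+1}=1+\frac{1}{x+b}\,.\qedhere
\]
\end{proof}

For $x\in\Omega$ and $u=(b_1,\dots,b_n)$ write $x_0=x$, $x_i=x\cdot(b_1,\dots,b_i)$ and put
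\begin{equation}\label{f:omega}
\omega(x,u)=\prod_{i=1}^n\theta(x_{i-1}+b_i)\,.
\end{equation}

\begin{lemma}\label{l:pack}
Let $n\ge 3$, let $D$ be free and let $B^{[n]}\subseteq D$. Then the weights \eqref{f:omega} on $B\times[M]^n$ satisfy \eqref{f:adm1}.
\end{lemma}
\begin{proof}
We bound $\omega$ by the probabilities of a walk running backwards from $z$.
Put $\kappa(y)=\theta(1/(y-1))$.
Since $1/(1/y-1)=-1-1/(y-1)$, formula \eqref{f:theta} gives $\kappa(1/y)=1-\kappa(y)$. Define
\[
\pi(y,b)=\kappa(1/y)\prod_{j=1}^{b-1}\kappa(y+j)\,.
\]
Fix $z\in\Omega$ and let $\zeta=1/z$. The solutions of $y\cdot b=z$ are $y=\zeta-b$, $b\in[M]$. By telescoping,
\begin{equation}\label{f:back}
\sum_{y,b~:~y\cdot b=z}\pi(y,b)=\sum_{b=1}^M\big(1-\kappa(\zeta-b)\big)\prod_{j=1}^{b-1}\kappa(\zeta-j)\le 1\,.
\end{equation}

Now let $x\in B$ and $u\in[M]^n$, and write $\theta_i=\theta(x_{i-1}+b_i)=\theta(1/x_i)$.
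For $1\le i\le n-1$ we have $\kappa(x_i+1)=\theta_i$.
Also, $\kappa(x_i+j)=\theta(x_i\cdot(j-1))=1$ for $2\le j\le M$, because $x_i\cdot(j-1)\in D$.
Using $1/x_i=x_{i-1}+b_i$, we see that for $2\le i\le n-1$
\[
\kappa(1/x_i)=\begin{cases}\theta_{i-1},&b_i=1,\\ 1,&b_i\ge2,\end{cases}
\qquad
\prod_{j=1}^{b_{i+1}-1}\kappa(x_i+j)=\begin{cases}1,&b_{i+1}=1,\\ \theta_i,&b_{i+1}\ge2.\end{cases}
\]
So each $\theta_i$ occurs at most once in the product $\prod_{i=2}^{n-1}\pi(x_i,b_{i+1})$, and this product is at least $\omega(x,u)$.

If $x_n=z$ is given, then $x_i$ is determined by $b_{i+1},\dots,b_n$.
Summing the product over $b_3$, then over $b_4$, and so on, we get at most $1$ by \eqref{f:back}.
There remain $M^2$ choices of $b_1,b_2$.
\end{proof}

\begin{corollary}\label{c:half}
Let $M\ge 5$ and $L=\lceil M/2\rceil-1$. Then every $t\in(0,w_L)$ is admissible for $M$.
\end{corollary}
\begin{proof}
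Take $k=n$, $D=B^{[n]}$ and the weights \eqref{f:omega}.
Lemma \ref{l:pack} gives \eqref{f:adm1}.
Since $2L<M$, Lemma \ref{l:local}(a) shows that $\omega(x,u)=1$ for $u\in[L]^n$.

Let $t<t'<w_L$. By \eqref{f:count} for the alphabet $[L]$, the sum of $\|u\|^{-2t'}$ over all words in this alphabet diverges.
Hence $\sum_{u\in[L]^n}\|u\|^{-2t'}\ge n^{-2}$ for infinitely many $n$.
As $\|u\|\ge K(u)\ge 2^{(n-1)/2}$, for these $n$ we have
\[
\sum_{u\in[L]^n}\|u\|^{-2t}\ge n^{-2}\,2^{(n-1)(t'-t)}\,.
\]
This gives \eqref{f:adm2} with a suitable $\delta$ once $n$ is large.
\end{proof}

For $M=5$ the corollary gives only $t<w_2=0.531\ldots$, and to do better we use Lemma \ref{l:local}(b).
A point $x$ loses its large letters only when $c(x)$ is small.
But then part (b) puts the point $(x\cdot b)+1$ into $D^{[2]}$.
If this point is already in $D$, we can apply part (a) at $x\cdot b$ with $d=1$ instead of $d=0$.
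The set $D$ need not be equal to $D^{[2]}$, but it can be chosen so that the difference is invisible from half of the points of $B$.

\begin{lemma}\label{l:stable}
For every $n$ there is $k=k(n,M)$ with the following property.
For any $B\subseteq\Omega$ there are sets $D$ and $B_0\subseteq B$ such that $B^{[n]}\subseteq D\subseteq B^{[k]}$, $|B_0|\ge|B|/2$, and for $x\in B_0$ none of the points
\begin{equation}\label{f:points}
(x\cdot u)+j\,,\qquad |u|\le n\,,\quad 1\le j\le M+1\,,
\end{equation}
lies in $D^{[2]}\setminus D$.
\end{lemma}
\begin{proof}
Let $R$ be the number of pairs $(u,j)$ in \eqref{f:points}.
Put $k=n+4R$ and $D_l=B^{[n+2l]}$, so that $D_l^{[2]}=D_{l+1}$.
The sets $D_{l+1}\setminus D_l$, $0\le l<2R$, are disjoint.
Hence, for a given $x\in B$, the points \eqref{f:points} meet at most $R$ of them.
So one of these sets is met for at most $|B|/2$ elements $x$, and we take $D$ to be the corresponding $D_l$.
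\end{proof}

\begin{theorem}\label{t:adm345}
The numbers $0.422$, $0.588$ and $0.69$ are admissible for $M=3$, $4$ and $5$, respectively.
\end{theorem}
\begin{proof}
We use the following parameters. Here $p_b$ is $\la_b^{-2t}$ rounded down.
\[
\begin{array}{c|c|ccccc|c}
M&t&p_1&p_2&p_3&p_4&p_5&\a\\ \hline
3&0.422&0.666&0.475&0.364&&&0.665\\
4&0.588&0.567&0.354&0.245&0.183&&0.743\\
5&0.690&0.514&0.296&0.192&0.136&0.102&0.809
\end{array}
\]
Let $n\ge3$, take $k$ from Lemma \ref{l:stable} and suppose that $B^{[k]}$ is free.
Take $D$ and $B_0$ from the same lemma.
Then $D$ is free, and the weights \eqref{f:omega} satisfy \eqref{f:adm1} by Lemma \ref{l:pack}.

For $y\in D$ define
\[
h(y)=\begin{cases}
1&\mbox{if }y+1\in D\,,\\
\a&\mbox{if }c(y)=M+1\,,\\
0.9&\mbox{otherwise}\,.
\end{cases}
\]
The first two cases exclude each other, since $D$ is free and $-y-(M+1)=-(y+1)-M$.
We claim that if $y=x\cdot u$ with $x\in B_0$ and $|u|<n$, then
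\begin{equation}\label{f:step}
\sigma(y):=\sum_{b=1}^M p_b\,\theta(y+b)\,h(y\cdot b)\ge 1.0005\,h(y)\,.
\end{equation}

Put $c=c(y)$. Call a letter $b$ {\it low} if $b<c-M-1$, and {\it high} otherwise.
We need three observations.

First, a low letter satisfies $2b\le (c-M-2)+M<c-1$. So $\theta(y+b)=1$ by Lemma \ref{l:local}(a).

Second, let $b\le c-2$ be high.
Then $(y\cdot b)+1\in D^{[2]}$ by Lemma \ref{l:local}(b).
This is one of the points \eqref{f:points}, so it lies in $D$. Hence $h(y\cdot b)=1$.

Third, suppose that $h(y\cdot e)=\a$ for some low letter $e$.
Then $c(y\cdot e)=M+1$, and Lemma \ref{l:local}(b), applied at the point $y\cdot e$ with $b=0$, gives $y+e+1\in D^{[2]}$.
Again this point lies in $D$.
Every high letter $b$ is at least $e+1$, and so $\rho(y+b)\le b-e-1\le b-2$.

We now choose $d\in\{0,1,2\}$.
Put $d=2$ if there is a low letter $e$ with $h(y\cdot e)=\a$.
If there is no such letter, put $d=1$ when $y+1\in D$, and $d=0$ when $y+1\notin D$.
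In each case $c\ge M+1+d$, and $\rho(y+b)\le b-d$ for all high $b$.
For low $b$ we have $h(y\cdot b)\ge\gamma_d$, where $\gamma_0=\gamma_1=0.9$ and $\gamma_2=\a$.
Finally, $(c+d-1)/2\le c-2$ because $c\ge d+4$.
Thus the observations and Lemma \ref{l:local}(a) give
\[
\sigma(y)\ge S_d(c):=\gamma_d\sum_{b<c-M-1}p_b\ +\sideset{}{'}\sum_{c-M-1\le b\le (c+d-1)/2}p_b\,.
\]
Here $b$ runs over $[M]$, and the prime means that the term with $2b=c+d-1$, if there is one, is halved.

For $c\ge 2M+2$, including $c=\infty$, all letters are low and $S_d(c)$ does not depend on $c$.
So there are finitely many values to compute. We list them, rounded down.
\[
\begin{array}{c|c|ccccccc}
&&\multicolumn{7}{c}{c-M}\\
M&d&1&2&3&4&5&6&\ge 7\\ \hline
3&0&0.666&0.903&1.074&1.208&1.354&1.354&1.354\\
&1&&1.141&1.256&1.390&1.354&1.354&1.354\\
&2&&&1.281&1.122&1.0008&1.0008&1.0008\\ \hline
4&0&0.744&0.921&0.986&1.073&1.140&1.214&1.214\\
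&1&&1.043&1.109&1.165&1.232&1.214&1.214\\
&2&&&1.111&1.112&1.049&1.002&1.002\\ \hline
5&0&0.810&0.906&0.950&0.989&1.037&1.075&1.116\\
&1&&1.002&1.018&1.057&1.088&1.126&1.116\\
&2&&&1.039&1.034&1.048&1.022&1.003
\end{array}
\]
If $d\ge1$, then $S_d(c)>1.0005$ and $h(y)\le1$.
If $d=0$ and $c=M+1$, then $h(y)=\a$ and $S_0(c)=\a+0.001$.
If $d=0$ and $c\ge M+2$, then $h(y)=0.9$ and $S_0(c)\ge 0.903$.
This proves \eqref{f:step}.

By \eqref{f:norm} we have $p_{b_1}\cdots p_{b_n}\le\|u\|^{-2t}$ for $u=(b_1,\dots,b_n)$.
Apply \eqref{f:step} $n$ times and use $1/2<h\le 1$. For every $x\in B_0$ this gives
\[
\sum_{u\in[M]^n}\omega(x,u)\|u\|^{-2t}\ge\sum_{u\in[M]^n}\omega(x,u)\,p_{b_1}\cdots p_{b_n}\,h(x\cdot u)\ge\frac12\,(1.0005)^n\,.
\]
Summing over $x\in B_0$, we obtain \eqref{f:adm2}.
\end{proof}

\section{On multiples with small partial quotients}

We can now prove the theorems stated in the Introduction.

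\begin{proof}[Proof of Theorems \ref{t:two} and \ref{t:small}]
Let $t$ be admissible for $M$.
Proposition \ref{p:iterate} with $Y=3$ disposes of $m<9$.
For $m\ge 9$ we apply it with $Y=\sqrt m$. By Lemma \ref{l:sep} and \eqref{f:Omega}, for every $\eps>0$
\[
q_M(m)\ll m^{1+(1-w_M)/t+\eps}\,.
\]
Together with Corollary \ref{c:half} this gives \eqref{f:general}.
For $M=2,3,4,5$ we take $t$ from Theorems \ref{t:adm2} and \ref{t:adm345} and use \eqref{f:w}. It remains to note that
\begin{gather*}
1+\frac{0.46872}{0.259}<2.81\,,\qquad 1+\frac{0.2944}{0.422}<1.7\,,\\
1+\frac{0.2111}{0.588}<1.36\,,\qquad 1+\frac{0.1632}{0.69}<1.237\,.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
(i) By \eqref{f:norm} and \eqref{f:count}, for large $Y$ there are $\gg Y^{2w_M}$ words of norm at most $Y$ which begin with $(2,2)$.
Their lengths are $O(\log Y)$.
Take $Y^2$ to be a large constant times $m^{1/w_M+\eps}$.
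Then by \eqref{f:Omega} more than $|\Omega|$ of these words have the same length, and two of them send $0$ to the same point.

Cancel the common final letters of these two words.
We obtain words $u,v$ beginning with $(2,2)$ and letters $b>b'$ such that $0\cdot(u,b)=0\cdot(v,b')$ and $K(u),K(v)\le Y$.
Put $c=b-b'-1$, so that $0\le c\le M-2$. Then
\begin{equation}\label{f:coll}
1-0\cdot v=-(0\cdot u)-c\,.
\end{equation}
For every $z\in\Omega$ and every positive integer $e$ we have
\begin{equation}\label{f:fold}
z\cdot(e,1)=1-z\cdot(e+1)\,.
\end{equation}
If $v=(v',e)$ with $e\ge 2$, put $v^*=(v',e-1,1)$.
If $v=(v',e,1)$, put $v^*=(v',e+1)$.
In both cases $v'$ is nonempty and begins with $2$, we have $K(v^*)=K(v)$, and $0\cdot v^*=1-0\cdot v$ by \eqref{f:fold}.
The last letter of $v^*$ is at most $M+1$, and its other letters lie in $[M]$.

By \eqref{f:coll} and \eqref{f:glue}, the modulus $m$ divides $q=K(u,c,\overline{v^*})\le MY^2$.
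If $c\ge 1$, then $(u,c,\overline{v^*})$ is the required expansion.
If $c=0$, we remove the zero by the identity $K(\dots,e,0,f,\dots)=K(\dots,e+f,\dots)$.
This replaces the last letters of $u$ and $v^*$ by their sum, which is at most $2M+1$.
All the other letters lie in $[M]$, and the final letter is still $2$.

(ii) Put $\eta=\eps/12$. By summing over dyadic ranges, it suffices to treat $X/2<m\le X$ with $X$ large.
Let $Y=X^{1/(2w_M)}$, so that $|W(Y)|\asymp X$.
Let $E_m$ be the number of ordered pairs of distinct $u,v\in W(Y)$ with $m\mid\Delta(u,v)$.
By Lemma \ref{l:sep} and the divisor bound, each $\Delta(u,v)$ has $O(X^\eta)$ divisors.
Hence $\sum_m E_m\ll X^{2+\eta}$, and so $E_m\le X^{1+2\eta}$ for all but $O(X^{1-\eta})$ values of $m$.
For such $m$ the Cauchy--Schwarz inequality gives
\[
|A(Y)|\ge\frac{|W(Y)|^2}{|W(Y)|+E_m}\gg X^{1-2\eta}\,,
\]
and thus $|\Omega|/|A(Y)|\ll X^{3\eta}$.
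Proposition \ref{p:iterate} with $t=0.259>1/4$ now yields $q_M(m)\ll Y^2X^{12\eta}\ll m^{1/w_M+\eps}$.
\end{proof}

We have not proved that $q_M(m)\ll m^{1/w_M+\eps}$ for all $m$.
By Proposition \ref{p:iterate} and Theorem \ref{t:adm2}, it would suffice to show that $|A(m^{1/(2w_M)})|\ge m^{1-o(1)}$ for every modulus.
The exponent $1$ predicted by the conjectures of Zaremba and Hensley lies beyond this method, because our arguments need at least as many words as there are points in $\Omega$.

\end{document}
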